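\documentclass[12pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\para}{\par\bigskip\refstepcounter{subsection}%
  \noindent\textbf{\thesubsection}\quad}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dia}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cot}{Cot}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Weight one forms modulo $p$ without the theta operator, and the
two integral structures in weight two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

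\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p$ be a prime and $N\geq5$ an integer prime to~$p$. A cusp form of
weight one on $\Gamma_1(N)$ over~$\FF_p$, in the sense of Katz, need not
lift to characteristic zero. Its $p$th power has weight~$p$, does lift,
and has a $q$-expansion involving only powers of~$q^p$. The main theorem
of Edixhoven's article \cite[Thm.~4.9]{Ed} turns this remark into a
description of the weight one forms with a given character, as a Hecke
module. They are cut out of the dual of the classical Hecke algebra of
weight~$p$ by linear conditions on the $T_n$ with
\[
n\leq B:=\frac{p+2}{12}\,N\prod_{l\mid N}\bigl(1+l^{-1}\bigr).
\]
Here and below, $l$ denotes a prime number.

Our first aim is a simpler proof of that theorem, with the same bound
and for every~$p$. The proof in~\cite{Ed} rests on three results of
Katz~\cite{Ka2}: $q\,d/dq$ comes from an operator $\theta$ raising
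weights by~$p+1$; in weight~$p$ its values are divisible by the Hasse
invariant; and its kernel consists of $p$th powers. Behind these lie the
Gauss--Manin connection, the splitting of the Hodge filtration on the
ordinary locus, and a computation at the supersingular points. The
bound then comes from counting zeros on a moduli stack. The later
accounts of this method that we know of, such as \cite{Sc}
and~\cite[\S2]{Wi}, also go through~$\theta$. Other constructions of
$\theta$ are available, by Igusa curves~\cite{Gr} or by Verma
modules~\cite{Or}.

Section~\ref{sec2} uses none of this. We write a form of weight $p$ as
$hs^p$, with $h$ a rational function and $s$ a rational form of weight
one. If $dh\neq0$, then $\dv(dh)+p\dv(s)$ is an effective divisor, and
its degree gives the bound~$B$. If $dh=0$, then $h$ is a $p$th power,
and we have the weight one form. The Hasse invariant, the supersingular
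points and the Kodaira--Spencer map do not occur.

Section~\ref{sec3}, which is not needed for the main theorem, concerns
the other result in the title of~\cite{Ed}: the comparison of two
lattices of weight two forms at a prime exactly dividing the level
\cite[Props.~2.7, 2.9, 2.10]{Ed}. We replace the degree estimate on a
regular cover, and the lifting of sections modulo~$4$, by two identities
of Atkin and Lehner and explicit formulas for the lifts. We also remove
the hypothesis, made there for $p=2$, that some prime $\equiv-1$
modulo~$4$ divides the level.

The ingredients are old. The rule $hs^p\mapsto dh\otimes s^p$ is
Cartier's connection on a Frobenius pullback \cite[\S5]{Ka1}. Katz's
local formula for $\theta$ reduces to it in weight~$p$, up to the Hasse
invariant, and he too finds the kernel from that of~$d$. Our point is
that one can start from this rule and never construct~$\theta$. The
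degree count is akin to those of Sturm~\cite{St} and Tango~\cite{Tan},
the use of the diamond orbit of~$\infty$ is taken from~\cite{Ed}, and
Proposition~\ref{dual} is standard. The Atkin--Lehner identities have
been used in related questions by Ribet \cite[proof of Prop.~3.7]{Ri}
and \v{C}esnavi\v{c}ius \cite[proof of Prop.~2.2]{Ce}. For prime~$N$,
Proposition~\ref{K} is close to a dual form of a theorem of
Taylor~\cite{Tay} on the index of the anemic Hecke algebra.

\section{Forms of weight one inside weight $p$}\label{sec2}

\para\label{setting}
Let $N\geq5$ be prime to~$p$, let $\FF$ be a finite field of
characteristic~$p$, and put $R=\ZZ_{(p)}$. We recall the standard
setting; see \cite[\S\S2--4]{Gr} and \cite[\S\S9, 12]{DI}.

Let $X$ be the compactified modular curve over $R$ for elliptic curves
with an embedding of~$\mu_N$. It is smooth and projective, with
geometrically connected fibres of genus~$\gamma$, say. It carries the
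Hodge bundle $\omega$ and the divisor $C$ of cusps, which is \'etale
over~$R$, of degree~$c$, say. The diamond operators $\dia a$, for $a$ in
$(\ZZ/N\ZZ)^*$, act on $(X,\omega,C)$. For an $R$-algebra $R'$ the
module of Katz cusp forms is
\[
S_k(R')=H^0(X_{R'},\omega^{k}(-C)),
\]
written $S_k(\Gamma_1(N),R')'_{\mathrm{Katz}}$ in~\cite{Ed}. For
$R'=\CC$ it is the classical space.

The Tate curve gives a cusp $\infty\in X(R)$, a formal parameter $q$
there, and a formal generator of~$\omega$. Thus a form $f$ has an
expansion $\sum a_n(f)q^n$. Over a field the curve is integral, so the
expansion determines~$f$. The cusps $\dia a\infty$ are $\varphi(N)/2$
distinct points in each fibre. Degree and genus are the same in all
fibres, so the valence and genus formulas over $\CC$ give
\begin{equation}\label{degrees}
\delta:=\deg\omega=\frac{\varphi(N)}{24}\,N\prod_{l\mid N}(1+l^{-1}),
\qquad 2\gamma-2=2\delta-c.
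\end{equation}
In weight $k\geq1$, over $\CC$ or~$\FF$, the Hecke operators commute
with the $\dia a$ and are given by
\begin{equation}\label{hecke}
a_n(T_lf)=a_{ln}(f)+l^{k-1}a_{n/l}(\dia lf),
\end{equation}
where the last term is omitted if $l\mid N$ or $l\nmid n$.

On power series, put
\[
U\Bigl(\sum a_nq^n\Bigr)=\sum a_{pn}q^n,\qquad
V\Bigl(\sum a_nq^n\Bigr)=\sum a_nq^{pn}.
\]
We have $S_k(\FF)=\FF\otimes S_k(\FF_p)$. The map $f\mapsto f^p$ on
$S_1(\FF_p)$ therefore extends to an $\FF$-linear injection
$S_1(\FF)\to S_p(\FF)$ commuting with the~$\dia a$. It acts as $V$ on
expansions, and we call it $V$ as well.

\begin{prop}\label{key}
Let $g\in S_p(\FF)$ be an eigenvector for all~$\dia a$. If $a_n(g)=0$
for all $n\leq B$ prime to~$p$, then $g\in VS_1(\FF)$.
\end{prop}

\begin{proof}
We may assume $g\neq0$. Let $K$ be the function field of~$X_\FF$. Choose
a non-zero rational section $s$ of~$\omega$ and write $g=hs^p$ with
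$h\in K$. Suppose that $dh\neq0$, and put
\[
D=\dv(dh)+p\dv(s),\qquad \deg D=2\gamma-2+p\delta=(p+2)\delta-c.
\]
Replacing $s$ by $us$, with $u\in K^*$, replaces $dh$ by $u^{-p}dh$. So
$D$ depends only on~$g$. It is effective, because if $s$ generates
$\omega$ at a given point, then $h$ and $dh$ are regular there. It is
invariant under the~$\dia a$, because these multiply $g$ by constants.

Take $s$ to be a generator at~$\infty$. Then
\[
dh=s(q)^{-p}\sum_n na_n(g)\,q^{n-1}dq,
\]
so $D$ has multiplicity greater than $B-1$ at~$\infty$, and hence at each
of the $\varphi(N)/2$ cusps~$\dia a\infty$. This gives the contradiction
\[
\deg D>\frac{\varphi(N)}2(B-1)=(p+2)\delta-\frac{\varphi(N)}2
\geq(p+2)\delta-c.
\]

So $dh=0$. The kernel of $d$ is a proper subfield of $K$
containing~$K^p$, and $[K:K^p]=p$ as $\FF$ is perfect. Hence $h=u^p$ for
some $u\in K$, and $g=(us)^p$. Since $p\dv(us)=\dv(g)\geq C$ and $C$ is
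reduced, $us$ lies in $S_1(\FF)=\FF\otimes S_1(\FF_p)$. Let $f$ be its
image under the Frobenius automorphism of the factor~$\FF$. Then
$a_n(f)=a_n(us)^p$, so $g=Vf$.
\end{proof}

\para
It remains to express $S_p(\FF)$ in classical terms. Let $\TT$ be the
subring of $\End_\CC S_p(\CC)$ generated by the~$T_n$, $n\geq1$. The
ring $R\otimes\TT$ acts on $\Hom(\TT,\FF)=\Hom_R(R\otimes\TT,\FF)$ by
$(tf)(t')=f(tt')$. It contains all the~$\dia a$, because
$l^{p-1}\dia l=T_l^2-T_{l^2}$ for $l\nmid pN$, and these $l$ generate
$(\ZZ/N\ZZ)^*$.

\begin{prop}\label{dual}
The rule $f\mapsto\sum f(T_n)q^n$ is an isomorphism from
$\Hom(\TT,\FF)$ to~$S_p(\FF)$, compatible with the Hecke and diamond
operators.
\end{prop}

\begin{proof}
The module $\Lambda=S_p(R)$ is free of finite rank,
$\CC\otimes\Lambda=S_p(\CC)$ by flat base change, and $\Lambda/p\Lambda$
injects into~$S_p(\FF_p)$. The bundle $\omega^p(-C)$ has degree
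$2\gamma-2+(p-2)\delta$. For $p>2$, Riemann--Roch gives
$\dim S_p(\FF_p)=\dim S_p(\CC)$. For $p=2$, it gives
$\dim S_2(\FF_2)\leq\gamma=\dim S_2(\CC)$. In both cases
$\FF\otimes\Lambda=S_p(\FF)$.

Since expansions determine forms over~$\FF_p$, Nakayama's lemma shows
that the linear forms $a_n$ generate $\Lambda^\vee=\Hom_R(\Lambda,R)$.
So $\Lambda$ consists of all complex forms with coefficients in~$R$. It
is stable under the~$\dia a$, hence by~\eqref{hecke} under~$\TT$.
Consider the $\TT$-linear map
\[
R\otimes\TT\longrightarrow\Lambda^\vee,\qquad t\mapsto a_1\circ t.
\]
It is surjective, as $a_1\circ T_n=a_n$. It is injective, as
$a_1\circ t=0$ implies $a_n(tg)=a_1(tT_ng)=0$ for all $n$ and~$g$. Now
apply $\Hom_R(-,\FF)$.
\end{proof}

\begin{thm}[{\cite[Thm.~4.9]{Ed}}]\label{main}
Let $N\geq5$ be prime to~$p$, let
$\varepsilon\colon(\ZZ/N\ZZ)^*\to\FF^*$ be a character, and let
$S_1(\varepsilon,\FF)$ be the $\varepsilon$-eigenspace of~$S_1(\FF)$.
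Let $L_\varepsilon$ be the space of $f\in\Hom(\TT,\FF)$ such that
\[
\dia af=\varepsilon(a)f\ \text{ for all $a$},\qquad
f(T_n)=0\ \text{ for all $n\leq B$ prime to $p$},
\]
and put $L'_\varepsilon=T_pL_\varepsilon$.
\begin{enumerate}
\item Every $f\in L_\varepsilon$ satisfies $f(T_n)=0$ for all $n$ prime
to~$p$, and $(T_pf)(T_n)=f(T_{pn})$ for all~$n$. The map
$T_p\colon L_\varepsilon\to L'_\varepsilon$ is an isomorphism.
\item There is a unique isomorphism
$L'_\varepsilon\to S_1(\varepsilon,\FF)$ sending $f$ to a form with
expansion $\sum f(T_n)q^n$.
\item The rule $(Ff)(T_n)=f(T_{n/p})$, read as $0$ if $p\nmid n$,
defines a map $F\colon L'_\varepsilon\to\Hom(\TT,\FF)$. The space
$L'_\varepsilon$ is stable under the $T_l$ with $l\neq p$ and under
$T_p+\varepsilon(p)F$. These correspond to the operators $T_l$ and $T_p$
of~$S_1(\varepsilon,\FF)$.
\end{enumerate}
\end{thm}

\begin{proof}
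Identify $\Hom(\TT,\FF)$ with $S_p(\FF)$ by Proposition~\ref{dual}, and
view all spaces inside~$\FF[[q]]$. Since $V$ is injective and commutes
with the~$\dia a$, Proposition~\ref{key} gives
\[
L_\varepsilon=VS_1(\varepsilon,\FF).
\]
In weight~$p$, formula~\eqref{hecke} says that $T_p=U$. As $UV$ is the
identity, $T_p$ maps $L_\varepsilon$ bijectively onto
$L'_\varepsilon=S_1(\varepsilon,\FF)$, with inverse $F=V$. This proves
(1) and~(2), and shows that $F$ is well defined. For $l\neq p$ we have
$l^{p-1}=1$ in~$\FF$, so \eqref{hecke} is the same formula in weights
$1$ and~$p$ on forms of character~$\varepsilon$. For $l=p$ and weight
one it reads $U+\varepsilon(p)V$. This proves~(3).
\end{proof}

\begin{rem}
The inequality in Proposition~\ref{key} still gives a contradiction if
$B$ is lowered to $B+1-2c/\varphi(N)$. If $g$ is not assumed to have a
character, counting at $\infty$ alone proves the proposition with
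$(p+2)\delta$ in place of~$B$. The proof of the theorem then yields the
version without character \cite[Thm.~4.10]{Ed}, with $\dia p$ in place
of~$\varepsilon(p)$.
\end{rem}

\section{The two integral structures in weight two}\label{sec3}

\para
Now let $N\geq1$ be any integer prime to~$p$. Let $S$ and $S^0$ be the
modules of weight two cusp forms with coefficients in $R$ on
$\Gamma_0(pN)$ and on~$\Gamma_0(N)$, respectively. Let $J$ be the
N\'eron model of~$J_0(pN)$, and $W$ the Atkin--Lehner involution at~$p$.
Forms with rational coefficients correspond to regular differentials
over $\QQ$ by $f\mapsto f\,dq/q$ \cite[VII.3.9]{DR}. We want to
determine
\[
M=S/(R\otimes\Cot_0J).
\]

As in~\cite{Ed}, we start from the following facts. The curve
$X_0(pN)_R$ is semistable, and its special fibre has two components,
exchanged by~$W$ \cite[VI.6.9]{DR}. The sections of its dualising sheaf
form the lattice $R\otimes\Cot_0J$ (see \cite[\S2.1]{Ce}). A
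differential of order $0$ along the component through $\infty$ has an
expansion that is $p$-integral and non-zero modulo~$p$. Hence the order
of any $f\,dq/q$ along that component is $\min_nv_p(a_n(f))$, and by
normality
\begin{equation}\label{cot}
R\otimes\Cot_0J=S\cap WS.
\end{equation}

We shall make no further use of the geometry at level~$pN$. Instead we
use that $T_p$ acts on $S$ as~$U$, and that for $f\in S$ and $h$ of
level~$N$,
\begin{equation}\label{AL}
\tau f:=Wf+Uf\ \text{ has level }N,\qquad Wh=pVh.
\end{equation}
The first identity is \cite[Lemma~7]{AL}: $\tau f$ is the trace of~$Wf$.
The second holds because $W$ is represented by an element of
$\Gamma_0(N)\bigl(\begin{smallmatrix}p&0\\0&1\end{smallmatrix}\bigr)$.

\para
Put $\overline{S^0}=S^0/pS^0\subset\FF_p[[q]]$. This is the space of
regular differentials on the smooth curve $X_0=X_0(N)_{\FF_p}$. Let
\[
Z=\{x\in\overline{S^0}\mid Vx\in\overline{S^0}\}.
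\]
For $N\geq5$, the map $\pi\colon X_{\FF_p}\to X_0$ is the quotient by
the diamond operators, and Katz forms on $\Gamma_0(N)$ are the invariant
forms on~$X_{\FF_p}$. The Kodaira--Spencer isomorphism identifies
$S_2(\FF_p)$ with the regular differentials on~$X_{\FF_p}$, again by
$f\mapsto f\,dq/q$. The Hasse invariant $A$ has level one, weight $p-1$
and expansion~$1$. Its zeros are the supersingular points, and they are
simple \cite[\S\S10.13, 12.4]{KM}.

\begin{prop}\label{K}
If $p>2$, then $Z=0$. If $p=2$, then $Z\cap VZ=0$, and $Z$ is the space
of expansions of $S_1(\Gamma_0(N),\FF_2)_{\mathrm{Katz}}$.
\end{prop}

\begin{proof}
If $N\leq4$, then $S^0=0$. If moreover $p=2$, then $N$ divides~$3$, and
a cusp form $\phi$ of weight one is zero, because $\phi^{12}/\Delta$ is
a regular function on $X(3)_{\FF_2}$ vanishing at the cusps. So let
$N\geq5$.

Let $x\in Z$ be non-zero, and let $y$ be the weight two form with
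expansion~$Vx$. Comparing expansions in weight $2p$ gives $x^p=A^2y$. So
$x$ vanishes at the zeros of~$A$, and $x=A\phi$ with $\phi$ an invariant
cusp form of weight~$3-p$. A non-zero cusp form has positive weight, so
$p=2$ and $y=\phi^2$. If $y$ were in $Z$ too, then $A$ would divide~$y$,
hence~$\phi$, giving a non-zero cusp form of weight zero. Thus
$Z\cap VZ=0$.

Conversely, let $p=2$ and let $\phi\in S_1(\FF_2)$ be invariant. Then
$u=\phi/A$ is a rational function on~$X_0$. In characteristic $2$ we
have $j=A^{12}/\Delta$ and $dj/j=-(E_6/E_4)\,dq/q=dq/q$. So we must show
that $u\,dj/j$ and $u^2\,dj/j$ are regular on~$X_0$. Their pullbacks are
the cusp forms $A\phi$ and~$\phi^2$. Hence it suffices to check at
$\pi(P)$, for $P$ a geometric point with ramification index $e>1$.

The order of $u$ at $P$ is at least $-1$ and is divisible by~$e$, so $u$
is regular at~$\pi(P)$. This settles the case $j(P)\neq0,\infty$. If $P$
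is a cusp, then $u$ vanishes there and $dj/j$ has at most a simple pole.
Finally let $j(P)=0$, and let $\pi(P)$ correspond to an elliptic curve
$E$ with a cyclic subgroup~$G$. As $N\geq5$, the group $\Aut(E,G)$ acts
faithfully on~$G$. It is therefore abelian, so of order $2$, $4$ or~$6$,
and $e$ is half its order. It follows that the order $12/e$ of $j$ at
$\pi(P)$ is even, and $dj/j$ is regular there.
\end{proof}

\begin{thm}\label{comparison}
Let $N\geq1$ be prime to~$p$. Then $M[p]\cong\overline{S^0}$. If $p>2$,
then $M=M[p]$. If $p=2$, then $M=M[4]$ and
\[
M/M[2]\cong S_1(\Gamma_0(N),\FF_2)_{\mathrm{Katz}}.
\]
Both isomorphisms respect the $T_n$ with $p\nmid n$. The $T_n$ with
$p\mid n$ act as zero on $M[p]$ and on~$M/M[p]$.
\end{thm}

\begin{proof}
Let $f\in S$ and $m\geq1$. By~\eqref{cot}, the class of $f$ lies in
$M[p^m]$ if and only if $p^mWf\in S$. Since $Uf\in S$, this means that
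$p^m\tau f\in S^0$. So $M$ is the union of the~$M[p^m]$, and we have
maps
\[
r_m\colon M[p^m]\to\overline{S^0},\qquad
f\mapsto(p^mWf\bmod p)=(p^m\tau f\bmod p),
\]
with kernel~$M[p^{m-1}]$. By~\eqref{AL} we have $WUf=pV\tau f-f$. Hence
$U$ maps $M[p^m]$ into~$M[p^{m-1}]$, and
\[
r_{m-1}(Uf)=Vr_m(f)\qquad(m\geq2).
\]
Thus $r_m(f)\in Z$ for $m\geq2$, and $Vr_m(f)\in Z\cap VZ$ for $m\geq3$.
Proposition~\ref{K} now gives $M=M[p]$ for $p>2$, and $M=M[4]$ for
$p=2$.

The map $r_1$ is surjective, since $pW(Vh)=h$ for $h\in S^0$. The map
$r_2$ has image all of~$Z$. Indeed, for $x\in Z$, lift $x$ and $Vx$ to
$h$ and $h'$ in~$S^0$. Then
\[
f=(Vh-h')/p\in S,\qquad p^2Wf=h-p^2Vh',
\]
so $r_2(f)=x$. With Proposition~\ref{K}, this gives both isomorphisms.

For $l\neq p$, the operator $T_l$ commutes with~$W$. Its formula on
expansions is the same at levels $N$ and~$pN$, and for $p=2$ it is the
same modulo $2$ in weights one and two. For $p\mid n$, the operator
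$T_n$ is a multiple of~$U$, which kills each $M[p^m]/M[p^{m-1}]$.
\end{proof}

\begin{rem}
For $p=2$ and $N\geq5$, Proposition~\ref{K} says that $Z$ consists of
the regular differentials on $X_0$ whose pullback vanishes at all
supersingular points. This vanishing is automatic where $\pi$ ramifies.
Hence
\[
M/M[2]\cong H^0(X_0,\Omega^1(-\Sigma)),
\]
where $\Sigma$ is the sum of the supersingular points with automorphism
group~$\{\pm1\}$. (For $N\leq3$ both sides vanish.) The supersingular
divisor in \cite[Prop.~2.10]{Ed} should be read in this way. For
$N=31$, for instance, $X_0$ has genus two and four supersingular points,
so no non-zero regular differential vanishes at all of them, whereas the
dihedral form of level $31$ gives a non-zero element of~$Z$.
\end{rem}

\end{document}
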